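\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rmk}[Thm]{Remark}

\begin{document}

\title{On Heegner points on period tori of higher weight}
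\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eichler integrals of cusp forms of even weight $k\geq 4$ send Heegner points to a compact complex torus. We prove that for almost all discriminants $D$ these images equidistribute for the Haar measure, and that the images of Galois conjugate points are asymptotically independent. We also find the exact rate, which is an explicit multiple of $1/\log|D|$. As an application we show that, for a rational newform without complex multiplication, no algebraic structure on the torus makes these points obey Shimura's reciprocity law. So the arithmetic behind Weierstrass mock modular forms does not extend to these newforms.
\end{abstract}
\maketitle

\section{Introduction}

Every cusp form of weight $k$ is the image of a harmonic weak Maass form of weight $2-k$ under the $\xi$-operator of Bruinier and Funke \cite{BF}. A well chosen preimage can carry arithmetic information that is hard to see in the cusp form. For instance, Bruinier and Ono \cite{BO} showed that the coefficients of certain preimages of weight $1/2$ detect the vanishing of central derivatives of $L$-functions.

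For a rational newform $f$ of weight $2$, Alfes, Griffin, Ono, and Rolen \cite{AGOR} made this explicit. They compose the Eichler integral of $f$ with the completed Weierstrass $\zeta$-function of the period lattice $\Lambda_f$, and they take traces over Heegner points. The arithmetic enters through the modular parametrization. The torus $\CC/\Lambda_f$ is an elliptic curve over $\QQ$, and the values of the Eichler integral at Heegner points are algebraic points on it which obey Shimura's reciprocity law.

Alfes-Neumann, Funke, Mertens, and Rosu \cite{AFMR} extended the analytic construction to rational newforms of higher weight. They use the lattice $\Lambda_f\subset\CC$ spanned by the modular symbols of $f$ and a vector-valued Eichler integral. It is natural to ask whether the arithmetic extends as well.

Let $k=2m+2\geq 4$. A positive definite binary quadratic form $Q$ has a root $\tau_Q$ in the upper half-plane $\HH$. Pairing the vector-valued Eichler integral at $\tau_Q$ with $Q^m$ gives
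\begin{equation}\label{defPhi}
\Phi_f(Q)=\int_{\tau_Q}^{i\infty}f(t)\,Q(t,1)^m\,dt .
\end{equation}
For integral $Q$, the classes of these numbers in $\CC/\Lambda_f$ are, up to normalization, the \emph{higher weight Heegner points} of Hopkins \cite{Hop}. Up to a constant they are the Abel--Jacobi images of Heegner cycles on a Kuga--Sato variety, see Schoen \cite{Sch} and Lilienfeldt \cite{Lil}.

Earlier work on these points concerns their traces or their behaviour near a cusp. Hopkins conjectured a Gross--Kohnen--Zagier theorem for the traces, and a recent preprint of Du \cite{Du} proves modularity for the underlying cycles. Alfes-Neumann, Bruinier, and Schwagenscheidt \cite{ABS} expressed coefficients of harmonic weak Maass forms through periods attached to the same Heegner divisors. Schoen and Lilienfeldt used points high in the cusp to construct Chow and Griffiths groups of infinite rank. Hopkins also observed numerically that $\CC/\Lambda_f$ does not seem to be defined over a number field. The points $\tau_Q$ themselves equidistribute by Duke's theorem \cite{Duke}, and Khayutin \cite{Kha} studied the related question for torsion points in the fibres of Kuga--Sato varieties. We know of no previous determination of the distribution of \eqref{defPhi} for forms of a given discriminant.

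\smallskip

In this paper we determine that distribution, and we use it to answer the question above in the negative for newforms without complex multiplication.

Put $\Gamma=\Gamma_0(N)$. A \emph{Heegner pair} $(D,r)$ of level $N$ consists of a fundamental discriminant $D<-4$ prime to $N$ and a class $r$ modulo $2N$ with $r^2\equiv D \pmod{4N}$. There are $\asymp X$ such pairs with $|D|\leq X$. Let $\cQ_{D,r}$ be the set of positive definite integral forms $[a,b,c]$ of discriminant $D$ with $N\mid a$ and $b\equiv r\pmod{2N}$. It consists of $h(D)$ classes modulo $\Gamma$.

We treat all cusp forms at once. The \emph{period torus} $J$ is the quotient of the dual space of $S_k(\Gamma)$ by the lattice of modular symbols. It surjects onto $\CC/\Lambda_f$ for every rational newform $f\in S_k(\Gamma)$. The functional $g\mapsto\Phi_g(Q)$ defines a point $P_Q\in J$ which depends only on the class of $Q$.

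\begin{Thm}\label{thm:equi}
Let $k\geq 4$ be even. Along a set of Heegner pairs of density one, the $h(D)$ points
\[
(\tau_Q,P_Q),\qquad Q\in\Gamma\backslash\cQ_{D,r},
\]
become equidistributed in $(\Gamma\backslash\HH)\times J$ for the product of the hyperbolic and the Haar probability measures.
\end{Thm}

The convergence is slow, and we can find its exact rate. Write $e(x)=e^{2\pi ix}$. Every character of $J$ has the form $\chi_g(x)=e(\Ree x(g))$ for a unique $g\in S_k(\Gamma)$. For $g\neq0$ let $\nu(g)$ be the sum of the orders of vanishing of $g$ at the cusps of $X_0(N)$, and put
\[
\kappa(g)=\frac{24\,\nu(g)}{(k-2)\,[\SL_2(\ZZ):\Gamma]}>0 .
\]

\begin{Thm}\label{thm:rate}
Let $\chi_g$ be a non-trivial character of $J$ and let $C>0$. For all but $O(X/(\log X)^C)$ Heegner pairs with $|D|\leq X$ we have
\[
\frac1{h(D)}\sum_{Q\in\Gamma\backslash\cQ_{D,r}}\chi_g(P_Q)=\frac{\kappa(g)}{\log|D|}+O\left(\frac{\log\log|D|}{(\log|D|)^2}\right).
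\]
\end{Thm}

The characters of $\CC/\Lambda_f$ come from multiples of $f$, so they all have the same $\kappa$. The leading correction to the Haar measure on $\CC/\Lambda_f$ is therefore an atom of mass $\kappa(f)/\log|D|$ at the origin.

Next let $N'$ be prime to $N$, and let $Q=[a,b,c]$ belong to a Heegner pair of level $NN'$. For $d\mid N'$ put $Q_d=[a/d,b,cd]$. On $X_0(N)$ the point $\tau_{Q_d}$ is the Galois conjugate of $\tau_Q$ attached to an ideal of norm $d$.

\begin{Cor}\label{cor:indep}
Along a set of Heegner pairs of level $NN'$ of density one, the tuples $(P_{Q_d})_{d\mid N'}$ become equidistributed in $\prod_{d\mid N'}J$ for the Haar measure.
\end{Cor}

In weight $2$ the picture is very different. There $P_Q$ is a holomorphic function of $\tau_Q$, and the tuples in Corollary \ref{cor:indep} all lie on one algebraic curve.

To state the application, call $x\in X_0(N)$ a \emph{Heegner point} if it is represented by $\tau_Q$ for a primitive positive definite form $Q=[a,b,c]$ with $N\mid a$ and discriminant prime to $N$. We write $K_x=\QQ(\tau_Q)$, and $P_f(x)$ for the class of $\Phi_f(Q)$ in $\CC/\Lambda_f$.

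\begin{Thm}\label{thm:rec}
Let $f\in S_k(\Gamma)$ be a newform of even weight $k\geq4$ with rational coefficients and without complex multiplication. Let $A$ be an abelian variety over a number field $F_0\subset\CC$, and let $\varphi:\CC/\Lambda_f\to A(\CC)$ be a continuous homomorphism. Suppose that for every Heegner point $x$ the point $y(x)=\varphi(P_f(x))$ is algebraic, and that
\begin{equation}\label{eq:rec}
y(\sigma x)=\sigma y(x)\qquad\text{for all }\sigma\in\Gal(\overline{\QQ}/F_0K_x).
\end{equation}
Then $\varphi=0$.
\end{Thm}

For $k=2$, the modular parametrization provides an isogeny $\varphi$ satisfying \eqref{eq:rec}. In Theorem \ref{thm:rec} we do not assume that $\varphi$ is holomorphic.

\begin{rmk}
These results fall short of a higher weight version of the criterion in \cite{BO}, which would require transcendence results for periods of higher weight. We do not prove that the $j$-invariant of $\Lambda_f$ is transcendental, or that any $P_Q$ has infinite order. Our method also gives no information on the traces $\sum_QP_Q$, and it does not remove the exceptional set of discriminants.
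\end{rmk}

The proofs start from the fact that $\Phi_g$ is a smooth function of $(a,b,c)$ whose $(m+1)$-st derivative in $c$ is a constant times $g(\tau_Q)/\sqrt{|D|}$. This suggests van der Corput's method, but varying $c$ changes the discriminant. To isolate one discriminant we first average over the action of ideals of small prime norm, an idea which goes back to Linnik \cite{Lin}, and then apply the Cauchy--Schwarz inequality. The term $\kappa(g)/\log|D|$ comes from the Heegner points of height at least a constant times $\log|D|$, where $\Phi_g$ no longer oscillates. The proof of Theorem \ref{thm:rec} combines Theorem \ref{thm:equi} with a Chebotarev argument modelled on Kolyvagin's \cite{Gro}.

\smallskip

Section \ref{sec:prelim} collects the background. In Section \ref{sec:sums} we estimate sums over a class group, and in Section \ref{sec:equi} we deduce the equidistribution results. Theorem \ref{thm:rec} is proved in Section \ref{sec:rec}. Section \ref{sec:ex} treats the two examples of \cite{AFMR}.

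\section{Preliminaries}\label{sec:prelim}

Throughout, $k=2m+2\geq4$ and $\mu=[\SL_2(\ZZ):\Gamma]$. Distances and Lipschitz constants on $\HH$ refer to the hyperbolic metric $d$. We put $\hgt(z)=\max_{\gamma\in\SL_2(\ZZ)}\Imm\gamma z$. The spaces $\Gamma\backslash\HH$ and $\Gamma\backslash\SL_2(\RR)$ carry their invariant probability measures. Implied constants may depend on $N$, $k$, the cusp form $g$, and the exponent $C$.

\subsection{The period torus}
Consider the functionals
\[
g\longmapsto\int_\alpha^\beta g(t)\,p(t)\,dt\qquad(\alpha,\beta\in\mathbb{P}^1(\QQ),\ p\in\ZZ[t],\ \deg p\leq k-2)
\]
on $S_k(\Gamma)$. By the theorems of Eichler--Shimura and Manin--Drinfeld they span a lattice in the dual space (see \cite[Chapters 8 and 10]{Ste} for background). The quotient is $J$. Its characters are the $\chi_g$ for which all these integrals have real part in $\ZZ$. We will use a slightly weaker condition.

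\begin{Def}
A cusp form $g\in S_k(\Gamma)$ is \emph{admissible} if $\Ree\int_\alpha^\beta g(t)Q(t,1)^mdt\in\ZZ$ for all cusps $\alpha,\beta$ and all integral forms $Q=[a,b,c]$ with $N\mid a$.
\end{Def}

\subsection{Eichler integrals}
We define $\Phi_g(Q)$ by \eqref{defPhi} for cusp forms $g$ of weight $k$ and any level, and for all \emph{real} positive definite $Q=[a,b,c]$. Here $\tau_Q=(-b+i\sqrt{|D|})/2a$ with $D=b^2-4ac$. For $M\in\GL_2^+(\QQ)$ put
\[
M\cdot Q=\det(M)\,Q\circ M^{-1},\qquad (g|M)(t)=\det(M)^{k/2}j(M,t)^{-k}g(Mt),
\]
where $j$ is the usual factor of automorphy. The form $M\cdot Q$ has discriminant $D$ and root $M\tau_Q$. Substituting $Mt$ for $t$ gives
\begin{equation}\label{eq:transf}
\Phi_g(M\cdot Q)=\Phi_{g|M}(Q)+\int_{M\infty}^{i\infty}g(t)\,(M\cdot Q)(t,1)^m\,dt .
\end{equation}
Hence $P_Q$ depends only on the class of $Q\in\cQ_{D,r}$, and so does $e(\Ree\Phi_g(Q))$ if $g$ is admissible. The last term of \eqref{eq:transf} vanishes when $M$ is upper triangular.

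\begin{Lem}\label{lem:der}
Put $G(z)=\Imm(z)^{k/2}g(z)$. If $M\in\GL_2^+(\QQ)$ is upper triangular, then
\[
\frac{\partial^{m+1}}{\partial c^{m+1}}\Ree\Phi_g(M\cdot Q)=\frac{m!}{\sqrt{|D|}}\,\Imm(\tau_Q)^{-k/2}\,\Imm G(M\tau_Q).
\]
\end{Lem}

\begin{proof}
Since $Q(\tau_Q,1)=0$, the first $m$ derivatives of \eqref{defPhi} produce no boundary terms. Thus $\partial_c^m\Phi_g(Q)=m!\int_{\tau_Q}^{i\infty}g(t)dt$. As $\partial_c\tau_Q=i/\sqrt{|D|}$, the next derivative is $-i\,m!\,g(\tau_Q)/\sqrt{|D|}$. Now replace $g$ by $g|M$ and note that $(g|M)(z)=\Imm(z)^{-k/2}G(Mz)$.
\end{proof}

\subsection{Hecke operators}\label{sec:hecke}
For a prime $\ell\nmid 2N$ let $\cM_\ell$ consist of the $\ell+1$ matrices $\left(\begin{smallmatrix}1&j\\0&\ell\end{smallmatrix}\right)$ with $0\leq j<\ell$ and $\left(\begin{smallmatrix}\ell&0\\0&1\end{smallmatrix}\right)$. They send $[a,b,c]$ to
\[
[a\ell,\ b-2aj,\ (aj^2-bj+c)/\ell]\qquad\text{and}\qquad[a/\ell,\ b,\ c\ell].
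\]
We identify integral forms with $\ZZ^3$ and set $\Lambda_M=\{Q\in\ZZ^3: M\cdot Q\in\ZZ^3\}$. For $M\in\cM_\ell$ this is the lattice of forms vanishing at a given point of $\mathbb{P}^1(\mathbb{F}_\ell)$, so it has index $\ell$. For distinct $M\in\cM_\ell$ and $M'\in\cM_{\ell'}$, the lattice $\Lambda_M\cap\Lambda_{M'}$ has index $\ell\ell'$.

For a Heegner pair $(D,r)$, the class group of $\QQ(\sqrt D)$ acts simply transitively on $\Gamma\backslash\cQ_{D,r}$ (see \cite{GKZ} or \cite[Chapter 3]{Dar}). For $Q\in\cQ_{D,r}$, exactly $1+\left(\frac D\ell\right)$ of the forms $M\cdot Q$ with $M\in\cM_\ell$ are integral. Their classes are the translates of the class of $Q$ by the ideals of norm $\ell$.

For functions on $\Gamma\backslash\SL_2(\RR)$ put $T_\ell\phi(\sigma)=\frac1{\ell+1}\sum_{M\in\cM_\ell}\phi(\ell^{-1/2}M\sigma)$. The known bounds towards the Ramanujan conjecture give
\begin{equation}\label{eq:gap}
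\Big\|T_\ell\phi-\int\phi\Big\|_2\leq 2\ell^{-1/4}\|\phi\|_2 ,
\end{equation}
see \cite{COU}.

\subsection{Exponential sums}
We need a form of van der Corput's derivative test which allows the derivative to be very small.

\begin{Lem}\label{lem:vdc}
For each $n\geq2$ there is $c_n>0$ with the following property. Let $0<\delta\leq1/2$, and let $\phi$ be a real $C^n$-function on an interval $I$ of length $H$ with $\lambda\leq|\phi^{(n)}|\leq K\lambda$. If $\lambda\leq\delta^{c_n}$ and $\lambda H^n\geq\delta^{-c_n}$, then
\[
\sum_{j\in I\cap\ZZ}e(\phi(j))\ll_{n,K}\delta H.
\]
\end{Lem}

\begin{proof}
For $n=2$ the sum is $\ll H\lambda^{1/2}+\lambda^{-1/2}$ by \cite[Theorem 2.2]{GK}, so $c_2=2$ works.

Let $n>2$ and put $H_1=\lfloor\min(\delta^2H,\delta^{2c_{n-1}}/\lambda)\rfloor$. The hypotheses give $H\geq\delta^{-2c_n/n}$. So $H_1\geq\delta^{-2}$ if $c_n$ is large. For $\delta^2H_1\leq h\leq H_1$, the function $\phi_h(x)=\phi(x+h)-\phi(x)$ is defined on an interval of length at least $H/2$, and $\lambda h\leq|\phi_h^{(n-1)}|\leq K\lambda h$. We have $\lambda h\leq\delta^{2c_{n-1}}$ and
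\[
\lambda h(H/2)^{n-1}\geq 2^{-n}\min\big(\delta^4\lambda H^n,\ \delta^{2c_{n-1}+2}H^{n-1}\big)\geq\delta^{-2c_{n-1}}
\]
if $c_n$ is large. By induction, $\sum_je(\phi_h(j))\ll\delta^2H$. We bound the sums with $h<\delta^2H_1$ trivially. The Weyl--van der Corput inequality \cite[Lemma 2.5]{GK} then gives
\[
\Big|\sum_je(\phi(j))\Big|^2\ll\frac{H^2}{H_1}+\frac H{H_1}\sum_{1\leq h\leq H_1}\Big|\sum_je(\phi_h(j))\Big|\ll\delta^2H^2.\qedhere
\]
\end{proof}

\section{Sums over a class group}\label{sec:sums}

Fix an admissible $g\neq0$. Let $X$ be large, and put $R=\sqrt X$ and $\cL=\log X$. The function $|G|$ is bounded and $\Gamma$-invariant. For $B>0$ we define the $\Gamma$-invariant set
\[
\Omega_B=\{z\in\HH:\ |G(z)|\geq R^{-m}\cL^B,\ \ d(z,z')\geq 1/\cL\text{ for all zeros }z'\in\HH\text{ of }g\}.
\]

\begin{Lem}\label{lem:loglip}
If $z\in\Omega_B$ and $d(z,z')\leq1/(2\cL)$, then $G(z')=G(z)\big(1+O(\cL\,d(z,z'))\big)$.
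\end{Lem}

\begin{proof}
Since $g$ decays exponentially at the cusps, $\hgt(z)\ll\cL$. The function $w\mapsto|2i\Imm(w)g'(w)/g(w)+k|$ is $\Gamma$-invariant. It is $O(\hgt(w))$ near the cusps. Near each of the finitely many zeros of $g$ in $\Gamma\backslash\HH$ it is bounded by a constant times the inverse of the distance to that zero. Hence $\log G$ has hyperbolic gradient $O(\cL)$ on the geodesic from $z$ to $z'$.
\end{proof}

The following proposition is our main estimate. Part (a) is an averaged form of Duke's theorem, and we include it because it needs little extra work.

\begin{Prop}\label{prop:main}
For every $C\geq1$ there is $B>0$ with the following property. Let $\psi:\HH\to\CC$ be $\Gamma$-invariant, with $|\psi|\leq1$ and Lipschitz constant at most $\cL^2$. Suppose that either
\begin{enumerate}
\item[(a)] $\int\psi=0$ and $F(Q)=\psi(\tau_Q)$, or
\item[(b)] $\psi$ vanishes outside $\Omega_B$ and $F(Q)=\psi(\tau_Q)\,e(\Ree\Phi_g(Q))$.
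\end{enumerate}
Then the sum $S(D,r)=\sum_{Q\in\Gamma\backslash\cQ_{D,r}}F(Q)$ satisfies $|S(D,r)|\leq h(D)\cL^{-C}$ for all but $O(X\cL^{-C})$ Heegner pairs with $X/2<|D|\leq X$.
\end{Prop}

The proof takes up the rest of this section. We set
\[
Y=\cL^{2C+2},\qquad\delta=Y^{-8},\qquad L=\delta^{-40},\qquad U=\lfloor R\delta^4\rfloor .
\]
Thus $Y$, $\delta$, and $L$ are fixed powers of $\log X$. The exponent $B$ will be chosen last. The letters $\ell,\ell'$ denote primes in $(L,2L]$, and $\Pi$ is the number of these primes. Note that $\Pi\geq1/\delta$. Let $\cM$ be the union of the sets $\cM_\ell$. For every positive definite $Q\in\ZZ^3$ we put
\[
\cA(Q)=\sum_{M\in\cM,\ Q\in\Lambda_M}F(M\cdot Q).
\]

\subsection{Reduction to a mean square}
There is a constant $c_0=c_0(N)>0$ such that every $z$ with $\hgt(z)\leq Y$ is $\Gamma$-equivalent to a point $u+iv$ with $|u|\leq1/2$ and $c_0/Y\leq v\leq Y$. Let $\mathcal{R}$ be the set of positive definite integral forms with $X/2<|D|\leq X$ whose root lies in this box. They satisfy
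\begin{equation}\label{eq:sizes}
a\gg R/Y,\qquad a,|b|,c\ll RY,\qquad\hgt(\tau_Q)\ll Y .
\end{equation}
We partition $\ZZ^3$ into cubes of side $U$.

\begin{Lem}\label{lem:cube}
If $B$ is large enough, then $\sum_{Q\in\cC}|\cA(Q)|^2\ll\delta\,\Pi^2U^3$ for every cube $\cC$ which meets $\mathcal{R}$.
\end{Lem}

\begin{proof}[Proof of Proposition \ref{prop:main}, assuming Lemma \ref{lem:cube}]
The function $F$ is $\Gamma$-invariant on $\cQ_{D,r}$. So Section \ref{sec:hecke} shows that $|\cA|\leq2\Pi$ on $\cQ_{D,r}$, and that
\[
\sum_{Q\in\Gamma\backslash\cQ_{D,r}}\cA(Q)=n(D)\,S(D,r),\qquad n(D)=\sum_\ell\left(1+\left(\frac D\ell\right)\right).
\]
Summing over all integers $D$ with $|D|\leq X$, we find $\sum_D(n(D)-\Pi)^2\ll\Pi X+\Pi^2L^2$. Hence $n(D)\geq\Pi/2$ for all but $O(X/\Pi)$ values of $D$. We discard the exceptions.

A reduced form with $|D|\leq X$ and $\hgt(\tau_Q)>Y$ has $|b|\leq a<R/Y$ and $c\leq X/a$. So there are $O(R^3/Y)$ classes of such forms modulo $\Gamma$. Every other class with $X/2<|D|\leq X$ has a representative in $\mathcal{R}$. By \eqref{eq:sizes}, the cubes meeting $\mathcal{R}$ contain $O(R^3Y^3)$ forms in total. Lemma \ref{lem:cube} and the Cauchy--Schwarz inequality give
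\[
\sum_{(D,r)}|S(D,r)|\ll\frac{R^3}Y+\frac1\Pi\sum_{Q\in\mathcal{R}}|\cA(Q)|\ll\frac{R^3}Y+\delta^{1/2}R^3Y^3\ll\frac{R^3}Y .
\]
By the Landau--Page theorem and the class number formula, $h(D)\gg R/\cL$ for all fundamental $D$ in our range with at most one exception \cite[Chapter 11]{MV}. So the number of remaining pairs with $|S(D,r)|>h(D)\cL^{-C}$ is $O(X\cL^{C+1}/Y)=O(X\cL^{-C})$.
\end{proof}

\subsection{Hecke translates of one point}
Fix a cube $\cC$ and a form $Q_0\in\cC\cap\mathcal{R}$ with root $\tau_0$. By \eqref{eq:sizes}, every real form $Q$ in the convex hull of $\cC$ is positive definite and satisfies
\begin{equation}\label{eq:near}
|D|\asymp X,\qquad d(\tau_Q,\tau_0)\ll Y^2U/R\leq Y^2\delta^4 .
\end{equation}

\begin{Lem}\label{lem:spread}
In case \textup{(a)} we have $\sum_{M\in\cM_\ell}\psi(M\tau_0)\ll\delta L$. In case \textup{(b)}, uniformly in $t\in\RR$, there are $O(\delta L)$ matrices $M\in\cM_\ell$ with
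\begin{equation}\label{eq:bad}
M\tau_0\in\Omega_B\qquad\text{and}\qquad|\Imm G(M\tau_0)-t|\leq\delta^2|G(M\tau_0)| .
\end{equation}
\end{Lem}

\begin{proof}
Let $\sigma_z\in\SL_2(\RR)$ be the upper triangular matrix with positive diagonal which sends $i$ to $z$. Then $\ell^{-1/2}M\sigma_z=\sigma_{Mz}$ for $M\in\cM_\ell$. Let $\mathcal{U}$ be the ball of radius $\delta^3$ about the identity in $\SL_2(\RR)$. Since $\hgt(\tau_0)\ll Y$, the set $\sigma_{\tau_0}\mathcal{U}$ injects into $\Gamma\backslash\SL_2(\RR)$, and its measure is $\gg\delta^9$. If $|\phi|\leq1$, then \eqref{eq:gap} shows that the mean of $T_\ell\phi$ over this set is
\begin{equation}\label{eq:mean}
\int\phi+O(L^{-1/4}\delta^{-9/2})=\int\phi+O(\delta^5).
\end{equation}

In case (a) take $\phi(\sigma)=\psi(\sigma i)$. Then $T_\ell\phi$ varies by $O(\cL^2\delta^3)$ on $\sigma_{\tau_0}\mathcal{U}$, and the claim follows.

In case (b) put $\widetilde G(\sigma)=j(\sigma,i)^{-k}g(\sigma i)$. This is a function on $\Gamma\backslash\SL_2(\RR)$ with $\widetilde G(\sigma_z)=G(z)$. Let $\phi$ be the characteristic function of the set
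\[
\{\sigma:\ |\Imm\widetilde G(\sigma)-t|\leq2\delta^2|\widetilde G(\sigma)|\}.
\]
Right translation by a rotation through $\theta$ multiplies $\widetilde G$ by $e^{\pm ik\theta}$. The set of $\theta\in[0,2\pi]$ for which $\sin\theta$ lies in a given interval of length $4\delta^2$ has measure $O(\delta)$. Hence $\int\phi\ll\delta$. If $M$ satisfies \eqref{eq:bad}, then Lemma \ref{lem:loglip} gives $\widetilde G=G(M\tau_0)(1+O(\cL\delta^3))$ on $\sigma_{M\tau_0}\mathcal{U}$, so $\phi=1$ there. The proportion of such $M$ in $\cM_\ell$ is therefore at most \eqref{eq:mean}.
\end{proof}

\subsection{The mean square over a cube}
\begin{proof}[Proof of Lemma \ref{lem:cube}]
Write $\cC_{M,M'}=\cC\cap\Lambda_M\cap\Lambda_{M'}$. Then
\[
\sum_{Q\in\cC}|\cA(Q)|^2=\sum_{\ell,\ell'}\ \sum_{M\in\cM_\ell,\ M'\in\cM_{\ell'}}\ \sum_{Q\in\cC_{M,M'}}F(M\cdot Q)\,\overline{F(M'\cdot Q)} .
\]
By the index computation in Section \ref{sec:hecke}, the terms with $\ell=\ell'$ contribute $O(\Pi U^3)$, which is acceptable. There remain $O(\Pi^2L^2)$ pairs $(M,M')$ with $\ell\neq\ell'$. For each of them
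\begin{equation}\label{eq:count}
\#\cC_{M,M'}=\frac{U^3}{\ell\ell'}+O(U^2).
\end{equation}
By \eqref{eq:near} we may replace $\psi(M\tau_Q)$ by $\psi(M\tau_0)$, and likewise for $M'$. The total error is $O(\cL^2Y^2\delta^4\Pi^2U^3)$. In case (a), the lemma now follows from \eqref{eq:count} and Lemma \ref{lem:spread}.

In case (b), only pairs with $M\tau_0,M'\tau_0\in\Omega_B$ remain. Put
\[
\Theta(z)=\Imm\big(G(Mz)-G(M'z)\big),\qquad G_0=\max\big(|G(M\tau_0)|,|G(M'\tau_0)|\big).
\]
First consider the pairs with $|\Theta(\tau_0)|\leq\delta^2G_0$. By symmetry we may assume that $G_0=|G(M\tau_0)|$. For fixed $M'$, the matrix $M$ then satisfies \eqref{eq:bad} with $t=\Imm G(M'\tau_0)$. So there are $O(\delta\Pi^2L^2)$ such pairs, and they contribute $O(\delta\Pi^2U^3)$.

For every other pair it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{Q\in\cC_{M,M'}}e\big(\Ree\Phi_g(M\cdot Q)-\Ree\Phi_g(M'\cdot Q)\big)\ll\delta\,\#\cC_{M,M'} .
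\end{equation}
Lemma \ref{lem:loglip} and \eqref{eq:near} show that $\Theta(\tau_Q)-\Theta(\tau_0)\ll\cL Y^2\delta^4G_0=o(\delta^2G_0)$ on the convex hull of $\cC$. Hence $|\Theta(\tau_Q)|\asymp|\Theta(\tau_0)|$ there. Moreover
\[
\delta^2R^{-m}\cL^B\leq|\Theta(\tau_0)|\ll1 .
\]
The set $\cC_{M,M'}$ is a disjoint union of progressions $[a,b,c+\ell\ell'j]$, where $j$ runs over an interval of length $H\asymp U/L^2$. By Lemma \ref{lem:der}, the $(m+1)$-st derivative in $j$ of the phase in \eqref{eq:goal} has absolute value $\asymp\lambda$, where
\[
\lambda=L^{2m+2}R^{-1}\Imm(\tau_0)^{-k/2}|\Theta(\tau_0)| .
\]
Now $\lambda\ll L^{2m+2}Y^{k/2}/R$ is smaller than any fixed power of $\delta$ for large $X$. On the other hand,
\[
\lambda H^{m+1}\gg\delta^{4m+6}\,Y^{-k/2}\cL^B .
\]
We choose $B$ so large that the right-hand side is at least $\delta^{-c_{m+1}-1}$. Then Lemma \ref{lem:vdc} applies to each progression with $n=m+1\geq2$, and \eqref{eq:goal} follows.
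\end{proof}

\section{Equidistribution on the period torus}\label{sec:equi}

We prove Theorem \ref{thm:rate} for every admissible $g\neq0$, with $e(\Ree\Phi_g(Q))$ in place of $\chi_g(P_Q)$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We may assume that $C\geq2$ and restrict to $X/2<|D|\leq X$. Let $B$ be as in Proposition \ref{prop:main}.

For each cusp $\fa$ of $X_0(N)$ choose $\gamma_\fa\in\SL_2(\ZZ)$ with $\gamma_\fa\infty=\fa$. Let $w_\fa$ be the width of $\fa$ and $\nu_\fa\geq1$ the order of $g$ at $\fa$. Then $|(g|\gamma_\fa)(u+iv)|\asymp e^{-2\pi\nu_\fa v/w_\fa}$ for large $v$. For $t\geq2$ let $V_\fa(t)\subset\Gamma\backslash\HH$ be the image of $\gamma_\fa\{v\geq t\}$. These sets are disjoint for different cusps, and $V_\fa(t)$ has measure $3w_\fa/(\pi\mu t)$. Put
\[
v_\fa=\frac{m\,w_\fa\log R}{2\pi\nu_\fa},\qquad s=B'\log\cL ,
\]
where the constant $B'$ is large in terms of $B$ and $N$.

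We first consider points high in a cusp. Let $Q=\gamma_\fa\cdot Q'\in\cQ_{D,r}$, where $v=\Imm\tau_{Q'}\geq v_\fa+s$. For $t\geq0$ we have
\[
|Q'(\tau_{Q'}+it,1)|=\frac{\sqrt{|D|}}{2v}\,t\,(t+2v)\leq R\,t(1+t).
\]
Integrating along the vertical line gives $\Phi_{g|\gamma_\fa}(Q')\ll R^me^{-2\pi\nu_\fa v/w_\fa}\ll\cL^{-2}$. By \eqref{eq:transf} and admissibility,
\begin{equation}\label{eq:one}
e(\Ree\Phi_g(Q))=1+O(\cL^{-2})\qquad\text{if }\tau_Q\in V_\fa(v_\fa+s).
\end{equation}

Next let $Z(t)$ be the set of points within distance $t$ of a zero of $g$. Choose $\psi:\Gamma\backslash\HH\to[0,1]$ with Lipschitz constant $O(\cL)$ such that
\[
\psi=0\ \text{ on }\ Z(1/\cL)\cup\bigcup_\fa V_\fa(v_\fa-s),\qquad
\psi=1\ \text{ outside }\ Z(2/\cL)\cup\bigcup_\fa V_\fa(v_\fa-s-1).
\]
At the points of a fixed compact set where $\psi\neq0$ we have $|G|\geq\cL^{-O(1)}$. At the points near $\fa$ where $\psi\neq0$ we have $|G|\gg R^{-m}e^{2\pi\nu_\fa s/w_\fa}$. So $\psi$ vanishes outside $\Omega_B$. By Proposition \ref{prop:main}(b), the average of $\psi(\tau_Q)e(\Ree\Phi_g(Q))$ is $O(\cL^{-2})$ for all but $O(X\cL^{-C})$ pairs.

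Now let $t$ be $v_\fa+s$ or $v_\fa-s-1$. The characteristic function of $V_\fa(t)$ has a majorant and a minorant with Lipschitz constant $O(\cL)$ whose integrals differ by $O(\cL^{-2})$. That of $Z(2/\cL)$ has such a majorant with integral $O(\cL^{-2})$. We apply Proposition \ref{prop:main}(a) to these functions minus their integrals. For all but $O(X\cL^{-C})$ pairs, the proportion of the $\tau_Q$ in $Z(2/\cL)$ is then $O(\cL^{-2})$, and the proportion in $V_\fa(t)$ is
\[
\frac{3w_\fa}{\pi\mu v_\fa}+O\Big(\frac s{\cL^2}\Big)=\frac{12\,\nu_\fa}{m\mu\cL}+O\Big(\frac{\log\cL}{\cL^2}\Big).
\]
Together with \eqref{eq:one}, this shows that the average of $(1-\psi(\tau_Q))e(\Ree\Phi_g(Q))$ is $\kappa(g)/\cL+O(\cL^{-2}\log\cL)$. Since $\cL=\log|D|+O(1)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Let $\psi_0$ be a compactly supported Lipschitz function on $\Gamma\backslash\HH$ with $|\psi_0|\leq1/2$, and let $\chi_g$ be a character of $J$. We claim that the average of $\psi_0(\tau_Q)\chi_g(P_Q)$ tends to $\int\psi_0\int\chi_g$ along a set of pairs of density one.

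For $g=0$ this is Proposition \ref{prop:main}(a), whose proof does not involve $g$. For $g\neq0$ take $\psi$ as in the previous proof. Proposition \ref{prop:main}(b) applies to $\psi_0\psi$. The function $\psi_0(1-\psi)$ vanishes outside $Z(2/\cL)$ for large $X$, so it contributes $O(\cL^{-2})$. This proves the claim.

Countably many functions $\psi_0\chi_g$ suffice to test equidistribution. A diagonal argument gives one set of density one which works for all of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
A non-trivial character of $\prod_{d\mid N'}J$ is given by characters $\chi_{g_d}$ of $J$, not all trivial. Put $M_d=\left(\begin{smallmatrix}d&0\\0&1\end{smallmatrix}\right)$ and
\[
g=\sum_{d\mid N'}g_d|M_d\in S_k(\Gamma_0(NN')).
\]
Since $N'$ is prime to $N$, the Atkin--Lehner decomposition shows that $g\neq0$. If $Q=[a,b,c]$ is integral and $NN'\mid a$, then $Q_d=M_d\cdot Q$ is integral, and
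\[
\int_\alpha^\beta(g_d|M_d)(t)\,Q(t,1)^mdt=\int_{d\alpha}^{d\beta}g_d(t)\,Q_d(t,1)^mdt .
\]
So $g$ is admissible of level $NN'$. By \eqref{eq:transf} we have $\prod_d\chi_{g_d}(P_{Q_d})=e(\Ree\Phi_g(Q))$. The average of this expression tends to zero along a set of density one, by Theorem \ref{thm:rate} for admissible forms. We conclude by Weyl's criterion and a diagonal argument.
\end{proof}

\section{The failure of Shimura reciprocity}\label{sec:rec}

We keep the hypotheses of Theorem \ref{thm:rec}, with $f=\sum a_nq^n$ normalized and $A\neq0$. Fix a prime $p$, and let $\rho:\Gal(\overline{\QQ}/\QQ)\to\GL_2(\ZZ_p)$ be Deligne's representation, so that $\tr\rho(\mathrm{Frob}_\ell)=a_\ell$. For a field $F\subset\overline{\QQ}$ we write $G_F=\Gal(\overline{\QQ}/F)$.

The points $y(x)$ satisfy norm relations with the Hecke eigenvalues of $f$. We will show that they must then be torsion points, because $\rho$ is independent of the Tate module of $A$.

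\begin{Lem}\label{lem:sigma}
Let $F\supset F_0$ be a number field and let $y\in A(F)$ have infinite order. Let $c_y:G_F\to T_pA$ be a Kummer cocycle of $y$. Then there is $\sigma\in G_F$ which acts trivially on $A[p^\infty]$ and on the $p$-power roots of unity, and which satisfies $c_y(\sigma)\neq0$ and $\tr\rho(\sigma)\neq2$.
\end{Lem}

\begin{proof}
Put $F_\infty=F(A[p^\infty])$. By the Weil pairing it contains the $p$-power roots of unity, so $\rho(G_{F_\infty})\subset\SL_2(\ZZ_p)$.

We first show that this subgroup is open. Let $\mathfrak{g}$ be the Lie algebra of the image of $G_F$ in $\GL(V_pA)\times\mathrm{PGL}_2(\QQ_p)$. As $f$ has no complex multiplication, $\rho$ has open image \cite{Rib}. So $\mathfrak{g}$ surjects onto $\mathfrak{pgl}_2$, and the kernel of $\mathfrak{g}\to\mathrm{End}(V_pA)$ is an ideal of the simple Lie algebra $\mathfrak{pgl}_2$. If this kernel were zero, then $\mathrm{Ad}^0\rho$ would be a subquotient of the $G_F$-module $\mathrm{End}(V_pA)$, whose Hodge--Tate weights lie in $\{-1,0,1\}$. But $\mathrm{Ad}^0\rho$ has the Hodge--Tate weight $k-1\geq3$ by \cite{Fal}. Hence the kernel is all of $\mathfrak{pgl}_2$, which proves openness.

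By the Mordell--Weil theorem, the class of $c_y$ in $H^1(G_F,V_pA)$ is non-zero. By a theorem of Serre \cite{Ser}, $H^1(\Gal(F_\infty/F),V_pA)=0$. So $c_y$ restricts to a non-zero homomorphism on $G_{F_\infty}$. Choose $\sigma_0\in G_{F_\infty}$ with $c_y(\sigma_0)\neq0$. The closed commutator subgroup of $G_{F_\infty}$ is killed by $c_y$, and its image under $\rho$ is still open in $\SL_2(\ZZ_p)$. The trace is not constant on any non-empty open subset of $\SL_2(\ZZ_p)$. So we may multiply $\sigma_0$ by an element of the commutator subgroup to make the trace different from $2$.
\end{proof}

\begin{Prop}\label{prop:torsion}
If $(D,r)$ is a Heegner pair and $x$ is the point attached to $Q\in\cQ_{D,r}$, then $y(x)$ has finite order.
\end{Prop}

\begin{proof}
Let $H_1$ be the Hilbert class field of $K_x$, and let $F$ be the Galois closure of $F_0H_1$ over $\QQ$. By \eqref{eq:rec}, the point $y=y(x)$ lies in $A(F)$.

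Let $\ell\nmid 2pN$ be a prime which splits completely in $F$, and let $\mathfrak{l}\mid\ell$ be a prime of $F$ at which $A$ has good reduction. We have $a_\ell f=\ell^m\sum_{M\in\cM_\ell}f|M$, and $\Phi_f$ is homogeneous of degree $m$. So \eqref{eq:transf} gives
\[
a_\ell\Phi_f(Q)=\sum_{M\in\cM_\ell}\Phi_f(\ell\,M\cdot Q).
\]
Two of the forms $M\cdot Q$ are integral. They are $\Gamma$-equivalent to $Q$, because the ideals of norm $\ell$ are principal. For the other $\ell-1$ matrices, $\ell\,M\cdot Q$ is primitive of discriminant $D\ell^2$. Let $H_\ell$ be the ring class field of conductor $\ell$. The corresponding $\ell-1$ Heegner points are permuted simply transitively by $\Gal(H_\ell/H_1)$, see \cite[Chapter 3]{Dar}. Let $x'$ be one of them.

The extension $H_\ell/H_1$ is totally ramified above $\ell$. Hence $FH_\ell/F$ has the same Galois group and is totally ramified at $\mathfrak{l}$. Applying $\varphi$ and using \eqref{eq:rec}, we find
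\[
(a_\ell-2\ell^m)\,y=\sum_{\sigma\in\Gal(FH_\ell/F)}\sigma y(x').
\]
All terms on the right have the same reduction modulo the prime above $\mathfrak{l}$. Therefore the reduction $\overline y$ of $y$ satisfies
\begin{equation}\label{eq:div}
(a_\ell-2\ell^m)\,\overline y\in(\ell-1)\,A(\mathbb{F}_\ell).
\end{equation}

Suppose that $y$ has infinite order, and take $\sigma$ as in Lemma \ref{lem:sigma}. Let $n\geq1$, and let $y_n$ be the $p^n$-division point of $y$ which defines $c_y$ modulo $p^n$. By the Chebotarev density theorem we can choose $\mathfrak{l}$ so that a Frobenius element at $\mathfrak{l}$ agrees with $\sigma$ on $A[p^n]$, on $y_n$, on the $p^n$-th roots of unity, and under $\rho$ modulo $p^n$. Then $\ell\equiv1$ and $a_\ell\equiv\tr\rho(\sigma)$ modulo $p^n$, and $A[p^n]$ reduces injectively into $A(\mathbb{F}_\ell)$. By \eqref{eq:div}, the reduction of $(a_\ell-2\ell^m)y_n$ is defined over $\mathbb{F}_\ell$. This means that
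\[
(\tr\rho(\sigma)-2)\,c_y(\sigma)\in p^nT_pA .
\]
The left-hand side is non-zero and independent of $n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Choose two distinct primes $p_1,p_2\nmid2N$ above which $A$ has good reduction. The Heegner pairs for which both primes are inert in $K=\QQ(\sqrt D)$ have positive density. For such a pair, the principal ideals $(p_i)$ split completely in the Hilbert class field $H_1$ of $K$. So the residue fields of $F_0H_1$ above $p_i$ have degree at most $2[F_0:\QQ]$ over $\mathbb{F}_{p_i}$. Reduction above $p_i$ is injective on torsion points of order prime to $p_i$. Hence there is an integer $t\geq1$, independent of $D$, which kills the torsion subgroup of $A(F_0H_1)$.

By Proposition \ref{prop:torsion}, $t\varphi$ vanishes at all points $P_f(x)$ coming from these pairs. By Theorem \ref{thm:equi} these points are dense in $\CC/\Lambda_f$. Thus $t\varphi=0$. Since $\CC/\Lambda_f$ is divisible, $\varphi=0$.
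\end{proof}

\section{Examples}\label{sec:ex}

Let $f$ be a rational newform and let $\phi$ be a trigonometric polynomial on $\CC/\Lambda_f$. For almost all Heegner pairs, Theorem \ref{thm:rate} gives
\begin{equation}\label{eq:example}
\frac1{h(D)}\sum_{Q\in\Gamma\backslash\cQ_{D,r}}\phi(\Phi_f(Q))=\int\phi+\frac{\kappa(f)}{\log|D|}\Big(\phi(0)-\int\phi\Big)+O_\phi\left(\frac{\log\log|D|}{(\log|D|)^2}\right).
\end{equation}
The valence formula shows that $\kappa(f)\leq2k/(k-2)$, with equality exactly when $f$ has no zero in $\HH$.

\subsection{The discriminant function}
For $f=\Delta$ we have $k=12$ and $\mu=\nu(\Delta)=1$. So the numbers $\int_{\tau_Q}^{i\infty}\Delta(t)Q(t,1)^5dt$ equidistribute modulo $\Lambda_\Delta$ for almost all $D$, and \eqref{eq:example} holds with $\kappa(\Delta)=12/5$. Theorem \ref{thm:rec} applies as well. Even if $\CC/\Lambda_\Delta$ had a model over a number field, these points could not all be algebraic and obey \eqref{eq:rec}.

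\subsection{A CM form of weight four}
Let $f(\tau)=\eta(3\tau)^8\in S_4(\Gamma_0(9))$. Here $\mu=12$, and $f$ has a simple zero at each of the four cusps. So \eqref{eq:example} holds with $\kappa(f)=4$. The equidistribution results apply to this form, but Theorem \ref{thm:rec} does not, since Lemma \ref{lem:sigma} uses the openness of the image of $\rho$.

\end{document}
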